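\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nabd}{N_{\alpha,\beta}(d)}
\newcommand{\ip}[2]{\langle #1, #2\rangle}

\title{Short vectors of integral lattices and two-distance sets\\with fixed angles in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

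\begin{document}

\maketitle

\begin{abstract}
A lattice is integral if all inner products between its vectors are integers. We show that for every fixed $t$ and all sufficiently large $n$, no integral lattice of rank $n$ has more vectors of squared length $t$ than $\Z^n$. For fixed $t$, this is the sharp form of the reverse Minkowski theorem of Regev and Stephens-Davidowitz for integral lattices.

The same method solves the problem of spherical two-distance sets with fixed angles in the whole regime where the answer is quadratic in the dimension. Let $\Nabd$ be the largest size of a set of unit vectors in $\R^d$ with pairwise inner products in $\{\alpha,\beta\}$, where $0 \le \beta < \alpha < 1$. If $t = (1-\beta)/(\alpha-\beta)$ is an integer and $d$ is large, then $\Nabd$ equals the maximum number of $t$-subsets of a $d$-set that pairwise share at most one point. Both proofs have a step that resembles the method of forbidden extensions of Jiang and Polyanskii.
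\end{abstract}

\section{Introduction} \label{sec:intro}

A basic question in discrete geometry asks how many vectors of equal length fit into a Euclidean space when their inner products are confined to a prescribed set. This paper concerns the case where the prescribed set is fixed and the dimension is large. We solve two problems of this kind exactly. In both, the optimal configurations come from vectors with integer coordinates.

\begin{remark}
The \emph{norm} of a vector is its squared length, and subgraphs are always induced. We write $I$ and $J$ for the identity and all-ones matrices. Implicit constants may depend on the fixed norm and the fixed angles, but never on the dimension.
\end{remark}

A lattice $\La$ is \emph{integral} if the inner product of any two of its vectors is an integer. Let $\nu_t(\La)$ be the number of vectors of norm $t$ in $\La$. The standard lattice has
\[
    \nu_t(\Z^n) = \left(\frac{2^t}{t!} + o(1)\right) n^t,
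\]
and it is natural to ask whether any integral lattice of rank $n$ has more. In low dimensions this happens: $\nu_2(E_8) = 240$, while $\nu_2(\Z^8) = 112$. In high dimensions it does not happen for $t \le 2$. The case $t = 1$ is trivial, and the case $t = 2$ follows from Witt's classification of root lattices~\cite{W41}.

No such classification is available for $t \ge 3$. Regev and Stephens-Davidowitz~\cite{RS23} proved the reverse Minkowski theorem
\[
    \nu_t(\La) \le 2\binom{n+2t-2}{2t-1}
\]
for all $n$ and $t$. For fixed $t$, a bound on spherical codes due to Balla, Dr\"axler, Keevash and Sudakov~\cite{BDKS18} gives $\nu_t(\La) \le (2^t(t-1)! + o(1))n^t$. This has the right order of magnitude, but it exceeds the count for $\Z^n$ by a factor of $t!\,(t-1)!$. To our knowledge, even the leading constant was unknown for every $t \ge 3$. Our first main theorem gives the exact answer.

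\begin{theorem} \label{thm:lattice}
For every positive integer $t$ there exists $n_0$ such that every integral lattice $\La$ of rank $n \ge n_0$ satisfies
\[
    \nu_t(\La) \le \nu_t(\Z^n).
\]
Equality holds if and only if the vectors of norm $t$ in $\La$ form an isometric copy of those in $\Z^n$.
\end{theorem}

An integral lattice of rank $n$ with $2n$ unit vectors is isometric to $\Z^n$. Summing over the norms therefore gives the following.

\begin{corollary}
For every $t \ge 1$ and all sufficiently large $n$, the lattice $\Z^n$ is the unique integral lattice of rank $n$, up to isometry, with the largest number of vectors of norm at most $t$. \qed
\end{corollary}

We turn to \emph{spherical two-distance sets}. For $-1 \le \beta < \alpha < 1$, let $\Nabd$ be the largest size of a set of unit vectors in $\R^d$ with pairwise inner products in $\{\alpha, \beta\}$. Delsarte, Goethals and Seidel~\cite{DGS77} showed that $\Nabd \le d(d+3)/2$. For fixed angles with $\beta < 0$, the growth is at most linear in $d$~\cite{B16,BDKS18}. That range includes equiangular lines~\cite{JTYZZ21}, and it is the one studied in~\cite{JTYZZ23,JP25}.

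We study the complementary range $0 \le \beta < \alpha < 1$. Set
\begin{equation} \label{eqn:parameters}
    \la := \frac{1-\beta}{\alpha-\beta} > 1 \quad\text{and}\quad b := \frac{\beta}{\alpha-\beta} \ge 0.
\end{equation}
By work of Larman, Rogers and Seidel~\cite{LRS77} and Neumaier~\cite{N81}, the growth of $\Nabd$ is quadratic if $\la$ is an integer and linear otherwise; see the introduction of~\cite{JTYZZ23}. The quadratic lower bound comes from set systems.

\begin{definition}[Packing] \label{def:packing}
A \emph{$t$-packing} is a family of $t$-sets, called \emph{blocks}, any two of which share at most one point. The \emph{packing number} $P_t(d)$ is the maximum number of blocks in a $t$-packing on $d$ points.
\end{definition}

Suppose that $\la$ is an integer $t$. Define the injective linear map $\phi\colon \R^d \to \R^{d+1}$ by
\begin{equation} \label{eqn:phi}
    \phi(w) := \bigl(w, \sqrt{b}\, s(w)\bigr), \quad\text{where } s(w) := \frac{w_1 + \dots + w_d}{t}.
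\end{equation}
Given a $t$-packing on $d$ points, apply $\phi/\sqrt{t+b}$ to the indicator vectors of its blocks. The images are unit vectors in a $d$-dimensional space, and their inner products are $(1+b)/(t+b) = \alpha$ and $b/(t+b) = \beta$. We call this set the \emph{code} of the packing.

When $\la = 2$ and $\beta = 0$, the classification of Cameron, Goethals, Seidel and Shult~\cite{CGSS76} shows that this construction is optimal in high dimensions. For $\la \ge 3$ we know of no earlier determination of even the leading term of $\Nabd$. Our second main theorem shows that the construction is always optimal.

\begin{theorem} \label{thm:quadratic}
Fix $0 \le \beta < \alpha < 1$ such that $t = (1-\beta)/(\alpha-\beta)$ is an integer. For all sufficiently large $d$,
\[
    \Nabd = P_t(d) = \frac{d}{t}\left\lfloor \frac{d-1}{t-1} \right\rfloor - O(1),
\]
and every set attaining the maximum is isometric to the code of a $t$-packing on $d$ points.
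\end{theorem}

The formula for $P_t(d)$ is known (see Theorem~\ref{thm:cclw}); the new assertion is that real vectors do no better than sets.

For the linear regime we obtain a partial result. Let $\G(\la)$ be the family of graphs whose adjacency matrix has smallest eigenvalue at least $-\la$. Let $\la^* := \rho^{1/2} + \rho^{-1/2} \approx 2.0198$, where $\rho$ is the real root of $x^3 = x+1$.

\begin{theorem} \label{thm:linear}
Fix $0 \le \beta < \alpha < 1$ such that $\la = (1-\beta)/(\alpha-\beta)$ is not an integer. If $\la < \la^*$, then
\[
    \lim_{d\to\infty} \frac{\Nabd}{d} = c(\la), \quad\text{where } c(\la) := \sup_{G \in \G(\la)} \frac{|G|}{\rank(A_G + \la I)}.
\]
\end{theorem}

Theorem~\ref{thm:linear} relies on the work of Jiang and Polyanskii~\cite{JP25}. They proved that for $\la < \la^*$, all sufficiently large connected signed graphs with smallest eigenvalue at least $-\la$ have smallest eigenvalue at least $-2$, by showing that they are represented by integer vectors of norm $2$. Their idea is to forbid a small obstruction indirectly. Ramsey's theorem extends it by a large clique or a long path, and the extended graph violates the eigenvalue bound.

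Our argument for vectors of any norm resembles theirs in its use of clique extensions, which supply integer coordinates. We then use a dimension count: the vectors that are not fully described by their integer coordinates must occupy additional dimensions.

Several other ingredients have precedents. Treating a large clique as a virtual unit vector goes back to Hoffman~\cite{H77} and to Woo and Neumaier~\cite{WN95}. Lemma~\ref{lem:coordinates} is a version, for integer matrices, of the associated Hoffman graph of Kim, Koolen and Yang~\cite{KKY16}; see also \cite{KYY18} for norm $3$ and \cite{CKLY26} for signed graphs. Combining Ramsey's theorem with projections is the method of~\cite{B16,BDKS18}. The overall argument is analogous to the sunflower method of Deza, Erd\H{o}s and Frankl~\cite{DEF78} for set systems.

In Section~\ref{sec:coordinates} we construct the integer coordinates. Section~\ref{sec:lattice} contains the proof of Theorem~\ref{thm:lattice}, and Section~\ref{sec:two-distance} the proofs of Theorems~\ref{thm:quadratic} and~\ref{thm:linear}. Section~\ref{sec:remarks} lists open problems.

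\section{Integer coordinates from clique extensions} \label{sec:coordinates}

For two-distance sets with $\beta > 0$ we will only control small principal submatrices, so we work in that generality.

\begin{definition}
Let $M$ be a symmetric matrix indexed by a finite set $V$. We say that $M$ is \emph{$\ell$-locally positive semidefinite} if all its principal submatrices of order at most $\ell$ are positive semidefinite. A \emph{clique of level $a$} is a set $Q \subseteq V$ such that $M_{uv} = a$ for all distinct $u, v \in Q$.
\end{definition}

\begin{lemma} \label{lem:coordinates}
For every integer $t \ge 2$ there exist $m \ge 2t$ and $\ell$ with the following property. Let $M$ be an $\ell$-locally positive semidefinite integer matrix, indexed by $V$, whose diagonal entries all equal $t$. Then there are a finite set $\Omega$ and vectors $x_u \in \Z^\Omega$ for $u \in V$ such that, with
\[
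    X_{uv} := M_{uv} - x_u \cdot x_v \quad\text{and}\quad N(u) := \{v \in V \colon X_{uv} \ne 0\},
\]
the following hold for every $u \in V$.
\begin{enumerate}[label=(\alph*)]
    \item We have $X_{uu} \ge 0$, and if $X_{uu} = 0$, then $N(u)$ is empty.
    \item The set $N(u)$ contains no clique of order $m$ and level at most $1$.
    \item If all off-diagonal entries of $M$ are $0$ or $1$, then $x_u \in \{0,1\}^\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $m$ large in terms of $t$, and set $\ell = 2tm+2$. Write $y \approx z$ if $|y - z|$ is bounded by a function of $t$ and $m$ that tends to $0$ as $m \to \infty$.

Equip $\R^V$ with the bilinear form $\ip{f}{g} = f^\intercal M g$, and identify each $u \in V$ with its indicator vector. The form is positive semidefinite on the vectors supported on any given set of $\ell$ indices. No inequality below involves more than $\ell$ indices at once, so we may argue as in a Euclidean space.

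A clique of order $m > t+1$ cannot have negative level, because the sum of its elements would have negative norm. Call a clique \emph{large} if it has order $m$ and level $0$ or $1$. The centroid $c_Q = \frac{1}{m}\sum_{w \in Q} w$ of a large clique $Q$ of level $a$ satisfies
\[
    \ip{c_Q}{c_Q} = a + \frac{t-a}{m} \approx a.
\]
The vectors $w - c_Q$, for $w \in Q$, have Gram matrix $(t-a)(I - J/m)$, whose eigenvalues are at most $t$. Hence, if $f$ is an element of $V$ or the centroid of a large clique, then
\[
    \sum_{w \in Q} \ip{f}{w - c_Q}^2 \le t \ip{f}{f} \le t^2.
\]
It follows that
\begin{equation} \label{eqn:typical}
    \ip{f}{w} \approx \ip{f}{c_Q} \quad\text{for all but at most } \sqrt{m} \text{ elements } w \in Q,
\end{equation}
with error at most $tm^{-1/4}$.

Taking $f = u \in V$ in \eqref{eqn:typical} shows that $\ip{u}{c_Q} \approx k$ for some integer $k$. Taking $f = c_{Q'}$ then shows the same for $\ip{c_{Q'}}{c_Q}$, whenever $Q'$ is a large clique. If $Q$ and $Q'$ both have level $1$, this integer is $0$ or $\pm 1$ by the Cauchy--Schwarz inequality.

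Choose a maximal family $(Q_i)_{i \in \Omega}$ of large cliques of level $1$ whose centroids $c_i$ satisfy $|\ip{c_i}{c_j}| < 1/2$ for $i \ne j$. Thus $\ip{c_i}{c_j} \approx \delta_{ij}$. Let $x_u(i)$ be the integer nearest to $\ip{u}{c_i}$. Under the hypothesis of (c) we have $0 \le \ip{u}{c_i} \le 1 + t/m$, which proves (c).

\medskip
\noindent\textit{Proof of (a).} Take one or two elements of $V$ and at most $2t$ of the centroids $c_i$, and round the entries of their Gram matrix to the nearest integers. The result $Y$ has order at most $2t+2$ and entries of absolute value at most $t$. There are finitely many such integer matrices, and each one that is not positive semidefinite lies at a positive distance from the positive semidefinite cone. So for large $m$, the matrix $Y$ is positive semidefinite. In other words, the clique extensions of all the finitely many obstructions are forbidden.

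The block of $Y$ indexed by the centroids is the identity, and its Schur complement is positive semidefinite. For one element $u$, this says that the squares of any $t+1$ or fewer coordinates of $x_u$ sum to at most $t$. Hence $|\supp x_u| \le t$. We may therefore take two elements $u, v$ and all the centroids indexed by $\supp x_u \cup \supp x_v$. The Schur complement is then the principal submatrix of $X$ on $\{u,v\}$. So $X$ is $2$-locally positive semidefinite, which gives (a).

\medskip
\noindent\textit{Proof of (b).} Let $Q$ be a large clique. We find $w \in Q$ with $X_{uw} = 0$. By \eqref{eqn:typical}, and since $(t+1)\sqrt{m} < m$, some $w \in Q$ satisfies
\begin{equation} \label{eqn:w}
    M_{uw} \approx \ip{u}{c_Q} \quad\text{and}\quad x_w(i) \approx \ip{c_i}{c_Q} \text{ for every } i \in \supp x_u.
\end{equation}
If $Q$ has level $0$, then the norm of $c_Q$ is $\approx 0$. So $M_{uw} = 0$ and $x_w$ vanishes on $\supp x_u$, whence $X_{uw} = 0$.

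If $Q$ has level $1$, then by maximality there are $j \in \Omega$ and $\eps = \pm 1$ with $\ip{c_Q}{c_j} \approx \eps$. Thus the norm of $c_Q - \eps c_j$ is $\approx 0$. Now \eqref{eqn:w} gives $M_{uw} = \eps x_u(j)$, and $x_w(i) = \eps\delta_{ij}$ for $i \in \supp x_u$. Again $X_{uw} = 0$.
\end{proof}

The next lemma is the dimension count.

\begin{lemma} \label{lem:dimension}
In the setting of Lemma~\ref{lem:coordinates}, suppose that $|N(u)| \le \Delta$ for every $u$, and that $\rank(M + bJ) \le d$ for some $b \ge 0$. Let $R := \{u \in V \colon X_{uu} = 0\}$, and let $r$ be the dimension of the span of $\{x_u \colon u \in R\}$. Then $x_u \cdot x_v = M_{uv}$ for all $u, v \in R$, we have $r \le d$, and
\[
    |V \setminus R| \le (d - r)\Delta.
\]
\end{lemma}

\begin{proof}
The rows of $X$ indexed by $R$ vanish, which gives the first assertion. Repeatedly pick a remaining element $u \in V \setminus R$ and discard $N(u)$, which contains $u$. This produces $U \subseteq V \setminus R$ with $|V \setminus R| \le |U|\Delta$ such that $X$ is diagonal on $R \cup U$, with positive entries exactly on $U$.

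On $R \cup U$, the matrix $M + bJ$ is the sum of three positive semidefinite matrices: $(x_u \cdot x_v)$, $X$ and $bJ$. So every vector $f$ in its kernel vanishes on $U$ and satisfies $\sum_{u \in R} f_u x_u = 0$. The kernel thus has dimension at most $|R| - r$, and $d \ge |U| + r$.
\end{proof}

\section{Short vectors of integral lattices} \label{sec:lattice}

Fix $t \ge 2$. We first bound the sets $N(u)$, and then count integer vectors in a subspace. For the first step we need the following result.

\begin{theorem}[Balla, Dr\"axler, Keevash and Sudakov~\cite{BDKS18}] \label{thm:bdks}
Fix $\gamma \in (0,1]$ and $0 \le \alpha_1 < \dots < \alpha_k < 1$. Every set of unit vectors in $\R^n$ with pairwise inner products in $[-1,-\gamma] \cup \{\alpha_1, \dots, \alpha_k\}$ has size $O(n^k)$. \qed
\end{theorem}

\begin{lemma} \label{lem:degree}
Fix $m \ge 2t$. Let $S \subseteq \R^n$ be a finite set of vectors of norm $t$ with integer inner products. If the Gram matrix of $S$ has no clique of order $m$ and level at most $1$, then $|S| = O(n^{t-2})$.
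\end{lemma}

\begin{proof}
Distinct vectors of $S$ have inner product in $\{-t, \dots, t-1\}$. By Ramsey's theorem there is a constant $K$ such that any $K$ vectors of $S$ include a clique of order $m+1$. We may assume that $|S| \ge K$.

By averaging, $S$ contains at least $\binom{|S|}{m+1}/\binom{K}{m+1}$ cliques of order $m+1$. So there are a clique $Q$ of order $m$, of level $a$ say, and a set $S' \subseteq S \setminus Q$ with
\[
    |S'| \ge \frac{|S| - m}{(m+1)\binom{K}{m+1}}
\]
such that each vector of $S'$ has inner product $a$ with each vector of $Q$. By hypothesis, $2 \le a \le t-1$.

Let $c$ be the centroid of $Q$, and project $S'$ onto the orthogonal complement of $c$. All norms and inner products decrease by
\[
    \frac{a^2}{c \cdot c} = a - \eps, \quad\text{where } \eps = \frac{a(t-a)}{am + t - a} \in (0, 1/2].
\]
After normalization, the inner products have the form $(j + \eps)/(t - a + \eps)$ for integers $j \le t-a-1$. The negative ones are at most $-1/(2t)$, and the others take at most $t-a$ fixed values. Theorem~\ref{thm:bdks} gives $|S'| = O(n^{t-a}) = O(n^{t-2})$.
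\end{proof}

We use the following double count twice. If $S$ is a subset of an $r$-set, then
\begin{equation} \label{eqn:meet}
    \text{at least } \frac{|S|}{t}\binom{r-1}{t-1} \text{ of the $t$-subsets of the $r$-set meet } S.
\end{equation}

\begin{lemma} \label{lem:subspace}
Let $R \subseteq \Z^\Omega$ be a set of vectors of norm $t$ that spans a subspace of dimension $r$. Then $|R| = O(r^t)$. If $r$ is sufficiently large in terms of $t$, then $|R| \le \nu_t(\Z^r)$, and equality implies that $R$ consists of all the vectors of norm $t$ supported on some $r$ coordinates.
\end{lemma}

\begin{proof}
Choose $H \subseteq \Omega$ of size $r$ such that the coordinate projection $\pi\colon \R^\Omega \to \R^H$ is injective on the span of $R$. The vectors of $\pi(R)$ have norm at most $t$, so $|R| = O(r^t)$.

On the span of $R$, each coordinate $j \notin H$ is given by a linear form $L_j$ in the coordinates from $H$. Let $S \subseteq H$ be the set of coordinates that occur with a nonzero coefficient in some $L_j$. A vector $y \in \pi(R)$ has norm $t$ if and only if $L_j(y) = 0$ for every $j$.

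If $y \in \pi(R)$ has norm less than $t$, then its support has size at most $t-1$ and meets $S$. There are $O(|S|r^{t-2})$ such vectors.

On the other hand, let $T$ be a $t$-subset of $H$ that meets $S$. The $\pm1$ vectors with support $T$ span $\R^T$, so some $L_j$ is nonzero on one of them. That vector has norm $t$ and is missing from $\pi(R)$. By \eqref{eqn:meet},
\[
    |R| \le \nu_t(\Z^r) - \frac{|S|}{t}\binom{r-1}{t-1} + O\bigl(|S|r^{t-2}\bigr).
\]
For large $r$, this is less than $\nu_t(\Z^r)$ unless $S$ is empty. If $S$ is empty, then $R$ is supported on $H$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
For $t = 1$, distinct unit vectors of $\La$ are orthogonal or opposite, and the theorem is clear. Let $t \ge 2$, let $n$ be large, and suppose that $\nu_t(\La) \ge \nu_t(\Z^n)$.

Let $V$ be the set of vectors of norm $t$ in $\La$, and apply Lemma~\ref{lem:coordinates} to its Gram matrix. By part (b) and Lemma~\ref{lem:degree}, each set $N(u)$ has size $O(n^{t-2})$. Lemma~\ref{lem:dimension}, with $b = 0$, gives a subset $R \subseteq V$ that is isometric to a set of integer vectors spanning a space of dimension $r \le n$, and
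\[
    |V \setminus R| = O\bigl((n-r)n^{t-2}\bigr).
\]
In particular $|R| = \Omega(n^t)$. By Lemma~\ref{lem:subspace}, the dimension $r$ is large and $|R| \le \nu_t(\Z^r)$. Using \eqref{eqn:meet}, we obtain
\[
    \frac{n-r}{t}\binom{n-1}{t-1} \le \nu_t(\Z^n) - \nu_t(\Z^r) \le |V \setminus R| = O\bigl((n-r)n^{t-2}\bigr).
\]
For large $n$ this forces $r = n$, and hence $V = R$. So equality holds in Lemma~\ref{lem:subspace}, and $V$ is isometric to the set of vectors of norm $t$ in $\Z^n$.
\end{proof}

\section{Two-distance sets with fixed angles} \label{sec:two-distance}

Fix $0 \le \beta < \alpha < 1$, and define $\la$ and $b$ by \eqref{eqn:parameters}. Given unit vectors in $\R^d$ with pairwise inner products in $\{\alpha,\beta\}$, their \emph{associated graph} $G$ joins two vectors when their inner product is $\alpha$. We scale the vectors to have norm $\la + b = 1/(\alpha-\beta)$. Their Gram matrix is then
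\[
    A_G + \la I + bJ.
\]
So $\Nabd$ is the largest order of a graph for which this matrix is positive semidefinite of rank at most $d$.

When $b > 0$, the graph $G$ need not belong to $\G(\la)$. However, any finite list of obstructions can be removed at a bounded cost. Statements of this kind for $\beta < 0$ appear in~\cite{JTYZZ23}.

\begin{lemma} \label{lem:deletion}
Let $\mathcal{F}$ be a finite family of graphs, none of which is in $\G(\la)$. There exists $K$ such that every graph $G$ for which $A_G + \la I + bJ$ is positive semidefinite has a set $Z$ of at most $K$ vertices such that $G - Z$ has no subgraph in $\mathcal{F}$.
\end{lemma}

\begin{proof}
It is enough to bound the number of vertex-disjoint copies in $G$ of each $F \in \mathcal{F}$, since we can then delete a maximal collection of disjoint copies.

Let $h$ be large in terms of $F$, $\la$ and $b$, and suppose that $G$ contains sufficiently many disjoint copies of $F$. By Ramsey's theorem, there are copies $F_1, \dots, F_{2h}$ such that the adjacencies from $F_i$ to $F_j$ are given by the same $0/1$ matrix $B$ for all $i < j$. Realize $A_G + \la I + bJ$ as a Gram matrix, and let $u_{i,p}$ be the vector of the vertex of $F_i$ that corresponds to $p \in V(F)$.

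Let $c_p$ and $c'_p$ be the centroids of $u_{1,p}, \dots, u_{h,p}$ and of $u_{h+1,p}, \dots, u_{2h,p}$, respectively. Then $c_p - c_p'$ has norm $2(\la - B_{pp})/h$, and $c_p \cdot c'_q = B_{pq} + b$. So the entries of $B + bJ$ differ by $O(h^{-1/2})$ from those of the Gram matrix of the vectors $c_p$. There are finitely many possibilities for $B$. Hence, for large $h$, the matrix $B$ is symmetric and $B + bJ$ is positive semidefinite.

Suppose that $B_{pq} = 1$ with $p \ne q$. Then $(1+b)^2 \le (B_{pp} + b)(B_{qq} + b)$, which forces $B_{pp} = B_{qq} = 1$. Equality now holds in the Cauchy--Schwarz inequality, so the rows $p$ and $q$ of $B$ coincide. Thus $B$ is a direct sum of all-ones matrices and a zero matrix, and so it is positive semidefinite.

Finally, the vectors $u_{1,p} - u_{2,p}$ have Gram matrix $2(A_F + \la I - B)$. Therefore $A_F + \la I$ is a sum of two positive semidefinite matrices, contrary to $F \notin \G(\la)$.
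\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

In the linear regime, we combine Lemma~\ref{lem:deletion} with the main theorem of~\cite{JP25}.

\begin{theorem}[Theorem~1.3 of Jiang and Polyanskii~\cite{JP25}] \label{thm:jp}
There is a finite family $\mathcal{F}$ such that $\G(\la)$ consists exactly of the graphs with no subgraph in $\mathcal{F}$ if and only if $\la < \la^*$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Since $\la$ is not an integer, if $-\la$ is an eigenvalue of a graph, then it has another conjugate with the same multiplicity. Hence $c(\la) \le 2$.

For the lower bound, take $G \in \G(\la)$ and let $r = \rank(A_G + \la I)$. If $G'$ is the disjoint union of $\lfloor (d-1)/r \rfloor$ copies of $G$, then $A_{G'} + \la I + bJ$ is positive semidefinite of rank at most $d$. Thus $\liminf \Nabd/d \ge |G|/r$.

For the upper bound, let $G$ be an associated graph of a set in $\R^d$, and apply Lemma~\ref{lem:deletion} to the family given by Theorem~\ref{thm:jp}. The graph $G' = G - Z$ belongs to $\G(\la)$. Since $A_{G'} + \la I$ and $bJ$ are both positive semidefinite,
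\[
    \rank(A_{G'} + \la I) \le \rank(A_{G'} + \la I + bJ) \le d.
\]
Therefore $|G| \le c(\la)d + K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quadratic}}

From now on $\la = t \ge 2$ is an integer. A point of a $t$-packing on $d$ points lies in at most $\lfloor (d-1)/(t-1) \rfloor$ blocks. The resulting upper bound on $P_t(d)$ is tight up to an additive constant.

\begin{theorem}[Chee, Colbourn, Ling and Wilson~\cite{CCLW13}] \label{thm:cclw}
For fixed $t \ge 2$,
\[
    P_t(d) = \frac{d}{t}\left\lfloor \frac{d-1}{t-1} \right\rfloor - O(1).
\]
\end{theorem}

Since $P_t(r) \le \frac{r}{t}\lfloor (d-1)/(t-1) \rfloor$ for $r < d$, it follows that for all large $d$,
\begin{equation} \label{eqn:growth}
    P_t(d) - P_t(r) \ge \frac{(d-r)d}{t^2} \quad\text{for every } 0 \le r < d.
\end{equation}

The \emph{rank} of a packing is the dimension of the span of the indicator vectors of its blocks, and the \emph{degree} of a point is the number of blocks containing it. A packing may cover many more points than its rank, but
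\begin{equation} \label{eqn:crude}
    \text{a packing of rank } r \text{ has at most } (r+1)^2 \text{ blocks}.
\end{equation}
Indeed, choose $r$ points such that the projection onto them is injective on the span. The blocks have distinct traces on these points, and no pair of points lies in two traces. So there are at most $1 + r + \binom{r}{2}$ blocks.

The next lemma is the counterpart of Lemma~\ref{lem:subspace}. Set $\eta := 1/(3t^3)$.

\begin{lemma} \label{lem:packing}
Fix $K \ge 0$, and let $r$ be sufficiently large. If a $t$-packing $\B$ of rank $r$ has at least $P_t(r) - K$ blocks, then it covers exactly $r$ points, each of degree at least $\eta r$. In particular, every $t$-packing of rank $r$ has at most $P_t(r)$ blocks.
\end{lemma}

\begin{proof}
Choose $\B' \subseteq \B$ so as to maximize $|\B'| - P_t(r')/2$, where $r'$ is the rank of $\B'$. Comparing with $\B$ itself gives
\begin{equation} \label{eqn:maximal}
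    |\B'| \ge |\B| - \frac{P_t(r) - P_t(r')}{2} \ge \frac{P_t(r) + P_t(r')}{2} - K \ge P_t(r') - K.
\end{equation}
By \eqref{eqn:crude}, the rank $r'$ tends to infinity with $r$.

We first show that every point covered by $\B'$ has degree at least $\eta r'$ in $\B'$. Call a covered point \emph{light} otherwise. Let $W$ be the set of blocks of $\B'$ that contain a light point, and suppose that $W$ is nonempty. Let $r''$ be the rank of $\B' \setminus W$.

Greedily choose $U \subseteq W$ with $|U| \ge |W|/(t\eta r')$ such that no two blocks of $U$ share a light point. Each block of $U$ has a point that lies in no other block of $U \cup (\B' \setminus W)$. So $r'' + |U| \le r'$, and \eqref{eqn:growth} gives
\[
    |W| \le \frac{(r' - r'')r'}{3t^2} < \frac{P_t(r') - P_t(r'')}{2}.
\]
Hence $\B' \setminus W$ contradicts the choice of $\B'$.

Next we show that the number $p$ of points covered by $\B'$ equals $r'$. Let $k_1, \dots, k_p \ge \eta r'$ be their degrees. By \eqref{eqn:crude} we have $p = O(r')$. Let $\Gamma$ be the $p \times p$ matrix whose $(i,j)$ entry is the number of blocks of $\B'$ containing $i$ and $j$. It is the incidence matrix times its transpose, so it has rank $r'$.

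Scale the rows and columns of $\Gamma$ symmetrically to obtain a matrix $I + E$ with unit diagonal. The entries of $E$ lie in $[0, 1/(\eta r')]$, and $-1$ is an eigenvalue of $E$ with multiplicity $p - r'$. Thus
\[
    p - r' \le \operatorname{tr} E^2 \le \frac{p^2}{(\eta r')^2} = O(1).
\]
By \eqref{eqn:maximal} and Theorem~\ref{thm:cclw}, only $\binom{p}{2} - \binom{t}{2}|\B'| = O(r')$ pairs of these points lie in no block of $\B'$. The adjacency matrix $\bar{A}$ of the graph formed by these pairs therefore has operator norm $O(\sqrt{r'})$. Since $k_i \ge \eta r'$, the matrix
\[
    \Gamma = \diag(k_1 - 1, \dots, k_p - 1) + J - \bar{A}
\]
is positive definite, and so $p = r'$.

It follows that $|\B'| \le P_t(r')$. Then \eqref{eqn:maximal} gives $P_t(r) - P_t(r') \le 2K$, and so $r' = r$ by \eqref{eqn:growth}. The first inequality in \eqref{eqn:maximal} now shows that $\B' = \B$.
\end{proof}

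It remains to account for the vertices removed by Lemma~\ref{lem:deletion}. Recall the maps $\phi$ and $s$ from \eqref{eqn:phi}.

\begin{lemma} \label{lem:extra}
Let $b > 0$, and let $d$ be sufficiently large. Let $\B$ be a $t$-packing of rank $d$ on $d$ points in which every point has degree at least $\eta d$. Suppose that $w \in \R^d$ is such that $\phi(w)$ has norm $t + b$, and $\phi(w) \cdot \phi(x) \in \{b, b+1\}$ for the indicator vector $x$ of every block. Then $w$ is the indicator vector of a $t$-set.
\end{lemma}

\begin{proof}
Write $s = s(w)$ and $\theta = b(1-s)$. The hypotheses say that
\[
    w \cdot w + bs^2 = t + b \quad\text{and}\quad w \cdot x \in \{\theta, \theta + 1\} \text{ for every block } x.
\]
Below, $o(1)$ denotes a quantity that tends to $0$ uniformly as $d \to \infty$.

The blocks through a point $i$ are disjoint outside $i$, there are at least $\eta d$ of them, and $w$ has bounded norm. So one of them satisfies $w \cdot x = w_i + o(1)$. Applying this to a point with $w_i = o(1)$, we find that $\theta = \tau - e$, where $\tau = o(1)$ and $e \in \{0,1\}$. Applying it to every point, we find that $w_i = v_i + o(1)$, where $v_i \in \{-e, 1-e\}$.

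For every block $x$, the number $(w - v) \cdot x$ is $o(1)$ and is congruent to $\tau$ modulo $1$. Hence it equals $\tau$. The blocks span $\R^d$, so $w_i = v_i + \tau/t$ for every $i$.

Put $q = v \cdot v$ and $\sigma = \sum_i v_i$. Both are bounded integers, with $\sigma = q$ if $e = 0$ and $\sigma = -q$ if $e = 1$. We have
\begin{equation} \label{eqn:s}
    s = \frac{\sigma}{t} + \frac{\tau d}{t^2} \quad\text{and}\quad bs = b + e - \tau.
\end{equation}
The first identity gives $w \cdot w = q + \tau\sigma/t + \tau s$. Using the second, we obtain
\[
    t + b = w \cdot w + bs^2 = q + \frac{(b+e)^2}{b} + \tau\left(\frac{\sigma}{t} - \frac{b+e}{b}\right).
\]
The last term is $o(1)$, and the other terms range over a fixed finite set. So for large $d$, the last term vanishes and $t + b = q + (b+e)^2/b$.

If $e = 1$, then $\sigma \le 0$, so $\tau = 0$. Now \eqref{eqn:s} gives both $s \le 0$ and $bs = b+1$, a contradiction. Hence $e = 0$ and $\sigma = q = t$. Then \eqref{eqn:s} reads $b + b\tau d/t^2 = b - \tau$, so $\tau = 0$ and $w = v$.
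\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
The code of a largest packing shows that $\Nabd \ge P_t(d)$. Let $d$ be large, and let $G$ be the associated graph of a set of at least $P_t(d)$ vectors in $\R^d$. It suffices to show that this set is isometric to the code of a packing on $d$ points.

Take $m$ and $\ell$ from Lemma~\ref{lem:coordinates}. Apply Lemma~\ref{lem:deletion} to the family of all graphs outside $\G(t)$ with at most $\ell$ vertices. We obtain a set $Z$ of at most $K$ vertices such that
\[
    M := A_{G - Z} + tI
\]
is $\ell$-locally positive semidefinite. If $b = 0$, then $G \in \G(t)$, and we take $Z$ to be empty.

Apply Lemma~\ref{lem:coordinates} to $M$. The off-diagonal entries of $M$ are $0$ or $1$, so by part (b) and Ramsey's theorem the sets $N(u)$ have size at most a constant $\Delta$. Let $R$ and $r$ be as in Lemma~\ref{lem:dimension}. By part (c), the vectors $x_u$ with $u \in R$ are the indicator vectors of the blocks of a $t$-packing of rank $r$. Moreover,
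\[
    P_t(d) \le |G| \le |R| + (d-r)\Delta + K.
\]
By \eqref{eqn:crude}, the rank $r$ is large, so $|R| \le P_t(r)$ by Lemma~\ref{lem:packing}. Now \eqref{eqn:growth} forces $r = d$. Consequently $R = V(G) \setminus Z$ and $|R| \ge P_t(d) - K$. By Lemma~\ref{lem:packing}, the packing covers exactly $d$ points, each of degree at least $\eta d$.

We now regard each $x_u$, for $u \in R$, as a vector in $\R^d$. The scaled vectors indexed by $R$ have the same Gram matrix as the vectors $\phi(x_u)$, which span the $d$-dimensional space $\phi(\R^d)$. So we may identify the ambient space with $\phi(\R^d)$ in such a way that $u = \phi(x_u)$ for all $u \in R$.

Every vector of $Z$ then has the form $\phi(w)$, and by Lemma~\ref{lem:extra}, $w$ is the indicator vector of a $t$-set. Thus all our vectors come from $t$-subsets of the same $d$ points. Their inner products lie in $\{b, b+1\}$, so these subsets form a packing.
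\end{proof}

\section{Concluding remarks} \label{sec:remarks}

Our thresholds on the dimension come from Ramsey's theorem, and we have made no attempt to optimize them. In particular, Theorem~\ref{thm:lattice} does not replace the bound of~\cite{RS23} when $t$ grows with $n$ at any substantial rate.

\begin{problem}
Determine the growth of the smallest admissible $n_0$ in Theorem~\ref{thm:lattice} as a function of $t$. Is it bounded by a polynomial in $t$?
\end{problem}

Theorem~\ref{thm:quadratic} covers all the pairs of angles for which $\Nabd$ is quadratic, but the linear regime is not settled here. The lower bound in Theorem~\ref{thm:linear} holds for every non-integer $\la$, and so does the upper bound when $\beta = 0$. For $\beta > 0$, our upper bound needs a finite list of forbidden subgraphs. By Theorem~\ref{thm:jp}, no such list exists for $\la \ge \la^*$.

\begin{problem}
Suppose that $0 < \beta < \alpha < 1$ and that $\la = (1-\beta)/(\alpha-\beta) \ge \la^*$ is not an integer. Does $\Nabd/d$ tend to $c(\la)$?
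\end{problem}

\end{document}
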